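\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pb}{\bar{\Phi}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\title{\textbf{Extremal clustering in non-stationary Gaussian sequences beyond the Poisson regime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The classical description of the maximum of a dependent sequence through its extremal index applies to thresholds that are exceeded a bounded number of times on average. We remove this restriction for non-stationary Gaussian sequences under Berman's condition. At high thresholds, and uniformly in the sample size, the negative logarithm of the probability of no exceedance is given by a variational formula, in which the relative entropy of a Gaussian change of measure is traded against the expected number of clusters that remain. For non-negative correlations it suffices to change the mean, and short range clustering may be arbitrary. For correlations of either sign and a non-degenerate correlation matrix, the covariance must in general be changed too. We derive a system of equations for the subasymptotic extremal index, and necessary and sufficient conditions for it to agree with the classical index.
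\end{abstract}
{\bf Keywords:} Berman's condition, clustering of extremes, extremal index, large deviations, long range dependence, non-stationary sequences.

\section{Introduction}

The limit theory for maxima of stationary sequences is well developed, with the Gaussian case treated by \cite{berman} and the effect of clustering identified by \cite{lead} and \cite{obrien}. Much of it survives without stationarity. Let $X_1,X_2,\ldots$ have common distribution function $F=1-\bar F$, and write $M_{j,k}=\max\{X_i:j<i\le k\}$ and $M_n=M_{0,n}$. Under a long range mixing condition, \cite{ap} showed that if $n\bar F(u)\to\tau>0$ then, for a suitable run length $q$,
\begin{equation}\label{classical}
\PP(M_n\le u)-F(u)^{n\gamma_n}\to0,\qquad \gamma_n=\frac1n\sum_{i=1}^n\theta_{i,n},\qquad \theta_{i,n}=\PP(M_{i,i+q}\le u\mid X_i>u).
\end{equation}
Thus the maximum is governed by an average of local extremal indices. For standard Gaussian variables with correlations $\rho_{ij}$, put $r_k=\sup\{|\rho_{ij}|:|i-j|\ge k\}$. \cite{husler} showed that the maximum behaves as in the independent case if $r_1<1$ and Berman's condition $r_k\log k\to0$ holds. Limiting clusters arise in Gaussian arrays whose short range correlations tend to one \citep{hhr}.

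These results concern the Poisson regime, in which $n\bar F(u)$ is bounded. The thresholds at which clustering is studied in practice are exceeded many times, and this has led to threshold based versions of the extremal index \citep{ant,et}. When $n\bar F(u)\to\infty$, both terms in (\ref{classical}) typically vanish, and the quantity of interest is the subasymptotic extremal index
\begin{equation}\label{Gamma}
\Gamma_n(u)=\frac{-\log\PP(M_n\le u)}{n\bar F(u)}.
\end{equation}
It determines the chance of an unusually long wait for an exceedance. The simulations and climate records analysed by \cite{bunde} indicate that long memory makes such waits far more likely than (\ref{classical}) suggests, even though Berman's condition holds.

Existing results give partial information on (\ref{Gamma}). The normal comparison lemma and its refinements \citep{llr,rootzen} bound differences of probabilities, and lose their force when the probabilities are very small. For non-negative correlations, \cite{lishao} bound ratios, which gives a sufficient condition for $\Gamma_n(u)\to1$. For fixed $u$, the decay of $\PP(M_n\le u)$ is the persistence problem of \cite{nr}. For stationary sequences with regularly varying, non-summable correlations, the order of its logarithm was found by \cite{dm}. Exact constants were obtained by \cite{bdz} for the lattice free field, and by \cite{ffm} for stationary fields with a spectral singularity at the origin. To our knowledge, $\Gamma_n(u)$ has not been determined at high thresholds for general $n$ under Berman's condition, even in the stationary case.

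Here we determine it, without assuming stationarity or any particular form of the correlations. Let $P$ be the law of the Gaussian vector $(X_1,\ldots,X_n)$. Our results take the form
\begin{equation}\label{informal}
-\log\PP(M_n\le u)=\inf_Q\Big\{\KL(Q\,|\,P)+\sum_{i=1}^nQ(X_i>u,\,M_{i,i+q}\le u)\Big\}+o\{n\bar F(u)\}
\end{equation}
as $u\to\infty$, uniformly in $n$, where $\KL$ is relative entropy and $Q$ ranges over Gaussian laws. The choice $Q=P$ gives the exponent in (\ref{classical}). We prove (\ref{informal}) in two settings. In the first, the correlations are non-negative, short range dependence is unrestricted, and $Q$ is a translate of $P$. In the second, the correlations may have either sign but the correlation matrix is bounded below. Clusters are then single exceedances, and $Q$ may need a different covariance from $P$. We do not treat negative correlations and limiting short range clusters together.

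The proofs split off an independent part of the sequence, which turns the probability into the normalizing constant of a log-concave measure, and then approximate this measure by a Gaussian one. Such approximations are familiar from statistical physics and Bayesian inference; the optimality equations and the convex parameterization that we use appear in \cite{oa} and \cite{cb}. The idea of bounding the error of a variational approximation by the logarithmic Sobolev inequality is taken from \cite{lmy}, who treat product measures, and the cancellation of low order Hermite terms at the optimum is exploited by \cite{kr}. The main work here is to show that Berman's condition makes the resulting bound negligible for every $n$.

Section \ref{results} states the assumptions and the results, Section \ref{examples} applies them to several models, and Section \ref{proofs} contains the proofs.

\section{Theoretical results}\label{results}

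\subsection{Notation, definitions and preliminary results}

Let $X=(X_1,\ldots,X_n)$ be a Gaussian vector with standard normal margins, correlation matrix $R=(\rho_{ij})$ and law $P$. Other continuous margins are covered by a monotone transformation. We write $\phi$ and $\Phi=1-\Pb$ for the standard normal density and distribution function, $x_\pm=\max(\pm x,0)$, and
\[
p=\Pb(u),\qquad \kappa=u^2p,\qquad S_n=X_1+\cdots+X_n .
\]
Indices larger than $n$ are ignored in maxima. Inequalities between vectors are componentwise, and those between symmetric matrices refer to the positive semidefinite order. Unless stated otherwise, limits are taken as $u\to\infty$ with $n$ an \emph{arbitrary} function of $u$, so that they are uniform in $n$.

We use two forms of Berman's condition. In the first, $R$ may depend on $u$ and may be singular.

\begin{Definition}
Condition $B_1$ holds if $\rho_{ij}\ge0$ for all $i,j$ and there are positive integers $q=q(u)$ such that
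\[
\log q=o(u^2)\qquad\text{and}\qquad \Delta:=u^2\max_{|i-j|>q}\rho_{ij}\to0 .
\]
\end{Definition}

Every sequence with non-negative correlations and $r_k\log k\to0$ satisfies $B_1$, as is seen by letting $u^{-2}\log q$ tend to zero slowly. No upper bound is imposed on the correlations at lags up to $q$.

\begin{Definition}
A sequence satisfies condition $B_2$ if there is $c\in(0,1/2]$ such that $R\ge2c\,\Id$ for all $n$, and if $N(x)=\sup_i|\{j:|\rho_{ij}|>x\}|$ satisfies $x\log N(x)\to0$ as $x\downarrow0$.
\end{Definition}

For a stationary sequence, the first requirement says that the absolutely continuous part of the spectrum has a density bounded away from zero. The second follows from $r_k\log k\to0$. It does not involve the order of the indices, so Theorems \ref{signed} and \ref{ratio} below also apply to random fields.

If $R$ is invertible and $Q=N(m,\Sigma)$ with $\Sigma=R^{1/2}(\Id-B)R^{1/2}>0$, then
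\begin{equation}\label{KL}
\KL(Q\,|\,P)=\tfrac12m^\top R^{-1}m-\tfrac12\tr\{B+\log(\Id-B)\}.
\end{equation}
In particular,
\begin{equation}\label{KLlower}
\KL(Q\,|\,P)\ge\tfrac12m^\top R^{-1}m+\tfrac14\tr B^2\qquad\text{if }\Sigma\le R .
\end{equation}
Whether or not $R$ is invertible, the law of $X-Rz$ has relative entropy $z^\top Rz/2$.

\subsection{Asymptotic distribution of $M_n$}

For $h\in\mathbb R^n$, the expected number of clusters in the shifted sequence $X-h$ is
\[
\mathcal N(h)=\sum_{i=1}^n\PP\big(X_i-h_i>u,\ X_k-h_k\le u\text{ for }i<k\le\min(i+q,n)\big).
\]
With $\gamma_n$ and $\theta_{i,n}$ as in (\ref{classical}), we have $\mathcal N(0)=np\gamma_n$. Our first main result extends O'Brien's formula to all sample sizes.

\begin{theorem}\label{main}
Under condition $B_1$,
\begin{equation}\label{maineq}
-\log\PP(M_n\le u)=\inf_{z\in[0,\infty)^n}\Big\{\tfrac12z^\top Rz+\mathcal N(Rz)\Big\}+o(np).
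\end{equation}
This remains true if the infimum is restricted to $z\in[0,2\phi(u)]^n$.
\end{theorem}

When there are no limiting clusters, or when nearby variables have similar correlations with the rest of the sequence, the infimum can be expressed through the local extremal indices.

\begin{corollary}\label{local}
Assume $B_1$. Suppose either that $\max_{i\ne j}\rho_{ij}$ is bounded away from one, or that
\begin{equation}\label{BV}
\kappa\max_{|i-j|\le q}\sum_{k=1}^n|\rho_{ik}-\rho_{jk}|\to0 .
\end{equation}
Then the equations
\begin{equation}\label{fixed}
b_i=\kappa\sum_{j=1}^n\rho_{ij}\,\theta_{j,n}\,e^{-b_j},\qquad1\le i\le n,
\end{equation}
have a unique solution, and
\begin{equation}\label{localeq}
\Gamma_n(u)=\frac1n\sum_{i=1}^n\theta_{i,n}\,e^{-b_i}\Big(1+\frac{b_i}2\Big)+o(1).
\end{equation}
Moreover, $\Gamma_n(u)-\gamma_n\to0$ if and only if there are sets $A\subseteq\{1,\ldots,n\}$ such that
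\begin{equation}\label{iff}
\sum_{i\notin A}\theta_{i,n}=o(n)\qquad\text{and}\qquad\kappa\Var\Big(\sum_{i\in A}\theta_{i,n}X_i\Big)=o(n).
\end{equation}
\end{corollary}

Formula (\ref{localeq}) separates two sources of clustering. The factor $\theta_{i,n}$ accounts for short range dependence. The factor $e^{-b_i}(1+b_i/2)\le1$ accounts for long range dependence that is too weak to be seen in the Poisson regime. Condition (\ref{iff}) gives the exact range in which (\ref{classical}) has the correct exponent up to $o(np)$.

\subsection{Correlations of either sign and varying thresholds}

We now allow thresholds $u_1,\ldots,u_n$ with $u_*=\min_iu_i>0$, and put
\[
\Lambda=-\log\PP(X_i\le u_i,\ 1\le i\le n),\qquad\tau=\sum_{i=1}^n\Pb(u_i).
\]

\begin{Definition}
Call a Gaussian law $Q$ on $\mathbb R^n$ admissible if its mean $m$ satisfies $m_i\le u_i$ for all $i$. Define
\[
\II=\inf_{Q\text{ admissible}}\Big\{\KL(Q\,|\,P)+\sum_{i=1}^nQ(X_i>u_i)\Big\},
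\]
and let $\II_0$ be the same infimum over admissible translates of $P$, that is,
\[
\II_0=\min_{h_i\ge-u_i}\Big\{\tfrac12h^\top R^{-1}h+\sum_{i=1}^n\Pb(u_i+h_i)\Big\}.
\]
\end{Definition}

Clearly $\II\le\II_0\le\tau$. Replacing $B$ in (\ref{KL}) by its positive part increases neither the relative entropy nor any variance. Hence, in the definition of $\II$, we may assume that $Q$ has covariance at most $R$.

\begin{theorem}\label{signed}
Assume $B_2$. For every $\eps>0$ there are $\delta>0$ and $u_0$, depending only on $\eps$, $c$ and the function $N$, such that for all $n$ and all thresholds with $u_*\ge u_0$,
\[
|\Lambda-\II|\le\eps\,\II+e^{-\delta u_*}\tau .
\]
\end{theorem}

Thus $\Lambda=\II+o(\tau)$ as $u_*\to\infty$, and $\Lambda/\II\to1$ whenever $\log(\tau/\II)=o(u_*)$. For non-negative correlations the last proviso is unnecessary.

\begin{theorem}\label{ratio}
Assume $B_2$ and $\rho_{ij}\ge0$ for all $i,j$. Then $\Lambda/\II_0\to1$ as $u_*\to\infty$, uniformly in $n$ and in the thresholds.
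\end{theorem}

Section \ref{sharp} shows that $\II$ cannot be replaced by $\II_0$ in Theorem \ref{signed}. We return to a constant threshold, and give conditions under which no change of measure is worthwhile.

\begin{corollary}\label{suff}
Assume $B_2$, and let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $R$. If $\kappa\Var S_n=o(n)$ and $u^2\sum_k(\lambda_k-p^{-1/2})_+=o(n)$, then $\Gamma_n(u)\to1$.
\end{corollary}

\subsection{Stationary sequences}

A stationary sequence satisfying Berman's condition has extremal index one. Under $B_2$ we can say exactly when this value describes $\PP(M_n\le u)$ for all $n$. Let $\mu$ be the spectral probability measure on $[-\pi,\pi]$, let $f$ be the density of its absolutely continuous part with respect to $d\omega/2\pi$, and let
\[
T(t)=1-\frac1{2\pi}\int_{-\pi}^\pi\min\{f(\omega),t\}\,d\omega
\]
be the spectral mass above height $t$, including any singular part.

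\begin{theorem}\label{stat}
For a stationary sequence satisfying $B_2$, $\sup_n|\Gamma_n(u)-1|\to0$ as $u\to\infty$ if and only if
\[
\mu([-x,x])=O(x)\quad\text{as }x\downarrow0\qquad\text{and}\qquad T(t)\log t\to0\quad\text{as }t\to\infty .
\]
If $\mu$ has a non-zero singular part, then $\lim_{u\to\infty}\limsup_{n\to\infty}\Gamma_n(u)=0$.
\end{theorem}

\section{Examples}\label{examples}

\subsection{Gaussian autoregressive model}

Consider the model $X_{i+1}=\rho_iX_i+\epsilon_i$ of \cite{ap}, with independent $\epsilon_i\sim N(0,1-\rho_i^2)$ and arbitrary coefficients satisfying $\rho=\sup_i|\rho_i|<1$. Here $|\rho_{ij}|\le\rho^{|i-j|}$, and the eigenvalues of $R$ lie between $(1-\rho)/(1+\rho)$ and its reciprocal. Corollary \ref{suff} gives $\log\PP(M_n\le u)\sim n\log\Phi(u)$, uniformly in $n$.

\subsection{Short range clusters with long memory}

Let $0<\alpha<1$ and $\rho_{ij}=(1+|t_i-t_j|)^{-\alpha}$, where the numbers $u^2(t_{i+1}-t_i)$ lie in a fixed compact subset of $(0,\infty)$ and are otherwise arbitrary, for example periodic. Adjacent exceedances then occur with non-vanishing conditional probability, as in \cite{hhr}. Condition $B_1$ holds with $q=\lceil u^{2+4/\alpha}\rceil$, and (\ref{BV}) holds because $\sum_k|\rho_{ik}-\rho_{i+1,k}|$ is bounded. Hence (\ref{localeq}) applies.

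By (\ref{pair}) below, $\sum_{|j-i|\le q}\PP(X_j>u\mid X_i>u)$ is bounded. The second moment inequality, applied to the blocks in (\ref{blocks}), then shows that $\gamma_n$ is bounded away from zero. So for any $A$ satisfying the first part of (\ref{iff}), the variance there is of order $n^2(1+n/u^2)^{-\alpha}$. It follows that $\Gamma_n(u)-\gamma_n\to0$ if and only if $n^{1-\alpha}u^{2+2\alpha}\Pb(u)\to0$.

\subsection{The role of the covariance and of Berman's condition}\label{sharp}

Convexity of $\Pb$ on $[0,\infty)$ gives $\Pb(u+h_i)\ge p-\phi(u)h_i$, so for a constant threshold
\begin{equation}\label{I0lower}
\II_0\ge np-\tfrac12\phi(u)^2\Var S_n .
\end{equation}
Let $\mu$ be the average of the uniform distribution and a symmetric singular distribution that is supported away from zero and has polynomially decaying Fourier coefficients \citep{salem}. Then $B_2$ holds and $\Var S_n=O(n)$, so $\II_0\sim np$ uniformly in $n$. Yet Theorem \ref{stat} shows that $\Gamma_n(u)$ is close to zero when $u$ is large and $n$ is large enough. Long periods without an exceedance are here produced by a reduction of the variance, which no shift of the mean can reproduce.

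Next take a stationary sequence with $r_k=b/\log(k+k_0)$ for $k\ge1$, where $b>0$ and $k_0$ is large, so that $R\ge\Id/2$. If $np\to\tau$, then by \cite{my} $\PP(M_n\le u)\to\EE\exp(-\tau e^{\sqrt{2b}Z-b})$ with $Z$ standard normal. Thus $\lim\Lambda=\tau-(e^{2b}-1)\tau^2/2+O(\tau^3)$, while (\ref{I0lower}) gives $\liminf\II_0\ge\tau-b\tau^2$, which is larger for small $\tau$. Theorem \ref{ratio} therefore fails if Berman's condition is weakened to $r_k=O(1/\log k)$.

\section{Proofs}\label{proofs}

\subsection{Auxiliary results}

We use Slepian's inequality and Pr\'ekopa's theorem without further reference. For standard normal $Z,Z'$ with correlation $\rho\ge0$, the inequality of \cite{nelson} and its special case for indicators read
\begin{equation}\label{pair}
\EE|f(Z)g(Z')|\le\|f(Z)\|_{1+\rho}\|g(Z')\|_{1+\rho},\qquad\PP(Z>u,Z'>u)\le p^{2/(1+\rho)} .
\end{equation}
Fix $c\in(0,1/2]$ and define
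\[
V(x)=-\log\Pb(x/\sqrt c).
\]
The hazard function $\lambda=\phi/\Pb$ is convex and satisfies $0<\lambda'<1$ \citep{sampford}. Also $t<\lambda(t)\le1+t_+$ and $\lambda'(t)=\lambda(t)\{\lambda(t)-t\}$. Hence $V$, $V'$ and $V''$ are positive and increasing, and $V''<1/c$. The letter $K$ denotes a constant, which may change from line to line and depends only on $c$ unless indicated.

\begin{lemma}\label{LSI}
Let $Y$ have law $P_C=N(0,C)$, and let $U\ge0$ be convex and continuously differentiable, with gradient of polynomial growth. For a Gaussian law $Q$ equivalent to $P_C$, put $J(Q)=\KL(Q\,|\,P_C)+\EE_QU$ and $f=\nabla U+\nabla\log(dQ/dP_C)$. Then
\begin{equation}\label{gap}
0\le J(Q)+\log\EE e^{-U(Y)}\le\tfrac12\sum_{i,j}C_{ij}\,\EE_Q(f_if_j).
\end{equation}
\begin{enumerate}
\item[(a)] Among translates of $P_C$, $J$ has a minimizer $Q=N(-Cz,C)$ with $z=\EE_Q\nabla U$, and we may take $f=\nabla U-z$.
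\item[(b)] Let $C>0$ and $U(y)=\sum_iV(y_i-u_i)$. Among all Gaussian laws, $J$ has a minimizer $Q=N(m,\Sigma)$. With $z_i=\EE_QV'(Y_i-u_i)$, $d_i=\EE_QV''(Y_i-u_i)$ and $D=\operatorname{diag}(d_i)$,
\[
m=-Cz,\qquad\Sigma^{-1}=C^{-1}+D,\qquad f_i(y)=V'(y_i-u_i)-z_i-d_i(y_i-m_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure proportional to $e^{-U}P_C$. The middle term of (\ref{gap}) equals $\KL(Q\,|\,\nu)$. Since $U$ is convex, the logarithmic Sobolev inequality of \cite{be}, applied on the range of $C$, bounds it by $\EE_Q(f^\top Cf)/2$. Minimizers exist because $\KL(Q\,|\,P_C)$ has compact sublevel sets and $U\ge0$. The remaining statements follow by differentiating in $m$ and $\Sigma$, using $\partial\,\EE_QV(Y_i-u_i)/\partial\Sigma_{ii}=d_i/2$.
\end{proof}

\begin{lemma}\label{one}
Let $Z$ be standard normal, $a\in\mathbb R$ and $0\le s\le\sqrt{1-c}$. Put $v=a/\sqrt{s^2+c}$, so that $\sqrt c\,|v|\le|a|\le|v|$, and $w=1+v_+$. With $V$ and its derivatives evaluated at $sZ-a$, let $g(a,s)=\EE V$, $z=\EE V'$ and $d=\EE V''$. The following hold uniformly in $s$.
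\begin{enumerate}
\item[(a)] $\EE(V^2+V^4)\le Ke^{-(1+c/2)v^2/2}$ for $v\ge0$, and $s^2d^2\le\Var V'\le Ke^{-(1+c/2)v_+^2/2}$ for all $v$.
\item[(b)] $g\ge-\log\Phi(v)$, and $g/\Pb(v)\to1$ as $v\to\infty$. If $a\le0$, then $\log2\le g-a^2/(2c)\le K(1+|a|)$.
\item[(c)] $z\ge V'(-a)\ge-a/c$ and $d\le Kwz$. If $v\ge0$, then $z\le K\phi(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=(sZ-a)/\sqrt c$ and $\Psi=(1+t_+^8)e^{-t_-^2}$. For $t\le0$ we have $0\le V-\Phi(t)\le\Phi(t)^2$ and $\lambda(t)\le2\phi(t)$. For $t\ge0$, integrating the bounds on $\lambda$ gives
\begin{equation}\label{Vquad}
\log2+t^2/2\le V\le\log2+t+t^2/2 .
\end{equation}
Hence $V^2$, $V^4$, $V'^2$, $V-\Phi(t)$ and $\lambda(t)-2\phi(t)$ are all at most $K\Psi$. For $\beta\ge1$ we have $\Psi\le K\exp(\beta t+\beta^2/4)$. If $v\ge1/c$, the choice $\beta=2a\sqrt c/(2s^2+c)\ge1$ gives
\[
\EE\Psi\le K\exp\{-a^2/(2s^2+c)\}\le K\exp\{-(1+c/2)v^2/2\},
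\]
and the final bound is trivial for $0\le v\le1/c$. Since $V'$ is Lipschitz and $sd=\Cov(Z,V')$, part (a) follows.

We have $\EE\Phi(t)=\Pb(v)$ and $\EE\phi(t)\le\phi(v)$, which give the limit in (b) and the upper bound on $z$. The lower bounds on $g$ and $z$ follow from Jensen's inequality and (\ref{Vquad}), and the upper bound on $g$ from (\ref{Vquad}). Finally $\lambda'(t)\le\lambda(t)(1+t_-)$, which is the product of an increasing and a decreasing function. So $\EE\lambda'(t)\le\EE\lambda(t)\,\EE(1+t_-)\le Kw\,\EE\lambda(t)$.
\end{proof}

\begin{lemma}\label{two}
For $i=1,2$, let $a_i,s_i,w_i,z_i,d_i$ be as in Lemma \ref{one}, with $s_i^2\ge c/2$. Let $Z_1,Z_2$ be jointly standard normal with $\Cov(s_1Z_1,s_2Z_2)=x$, and put $f_i=V'(s_iZ_i-a_i)-z_i-d_is_iZ_i$ and $G(x)=\EE(f_1f_2)$. Then $G(x)\ge0$, and
\[
G(x)\le|x|\,d_1d_2\quad\text{if }x\le0,\qquad G(x)\le Kw_1w_2\,x^2d_1d_2\quad\text{if }|x|\le\frac c{8w_1w_2}.
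\]
\end{lemma}

\begin{proof}
We have $G(0)=0$ and, by Gaussian integration by parts,
\[
G'(x)=\Cov\{V''(s_1Z_1-a_1),V''(s_2Z_2-a_2)\}.
\]
As $V''$ is positive and increasing, $G'(x)$ has the sign of $x$ and is at least $-d_1d_2$. This proves the first two claims.

Let $\nu_i(dy)=d_i^{-1}V''(s_iy-a_i)\phi(y)\,dy$, a probability measure. Since $V''<1/c$ and $d_i\ge V''(0)\Pb(a_i/s_i)\ge e^{-Kw_i^2}$, we have $\int e^{y^2/4}\,d\nu_i\le e^{Kw_i^2}$. Jensen's inequality then gives $\int e^{y^2/(4w_i^2)}\,d\nu_i\le K$. With $r=x/(s_1s_2)$,
\[
G'(x)=d_1d_2\iint(e^{H}-1)\,d\nu_1d\nu_2,\qquad H=-\tfrac12\log(1-r^2)+\frac{2ry_1y_2-r^2(y_1^2+y_2^2)}{2(1-r^2)} .
\]
In the stated range, $t=|r|w_1w_2\le1/4$, and so $|H|\le tE$ with $E=1+y_1^2/w_1^2+y_2^2/w_2^2$. By convexity, $|e^H-1|\le4te^{E/4}$. Thus $|G'(x)|\le Kw_1w_2|x|d_1d_2$, and it remains to integrate.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

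Fix $c,\beta,\eps\in(0,1/2)$. The $o(\cdot)$ and $O(\cdot)$ terms may depend on these numbers, but are uniform in $n$, in the indices and in the shifts $h\ge0$ that occur.

\emph{Step 1: blocks.} Divide $\{1,\ldots,n\}$ into consecutive blocks $B_r$ of length $\ell=\lceil u\rceil q=e^{o(u^2)}$, the last possibly shorter. Call the final $q$ indices of each complete block its gap; there are $o(n)$ gap indices in total. Decompose the event of an exceedance in $B_r$ according to the last exceedance $i$. If $i$ is not in a gap, the resulting probability differs from the $i$th term of $\mathcal N(h)$ by at most $\ell p^{3/2}=o(p)$, by (\ref{pair}). Otherwise they differ by at most $p$. Hence
\begin{equation}\label{blocks}
\mathcal N(h)=\sum_r\PP\Big\{\max_{i\in B_r}(X_i-h_i)>u\Big\}+o(np).
\end{equation}

\emph{Step 2: the upper bound in (\ref{maineq}).} Let $Y=\sqrt{1-c}\,X$. Let $\xi$ be independent of $Y$ and have independent blocks, each distributed as the corresponding block of $X$. Then $X^c=Y+\sqrt c\,\xi$ has the same correlations as $X$ within blocks, while those between blocks are multiplied by $1-c$. Put
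\[
\pi_r(y)=\PP\Big\{\max_{i\in B_r}(y_i+\sqrt c\,\xi_i)>u\Big\},\qquad U_r=-\log(1-\pi_r),\qquad W_r(y)=\sum_{i\in B_r}V(y_i-u+1/u).
\]
The function $U_r$ is convex and non-decreasing, and $U_r(y)\le\sum_{i\in B_r}V(y_i-u)$ by Slepian's inequality. Convexity gives $\partial_iU_r(y)\le uU_r(y+e_i/u)$, where $e_i$ is a coordinate vector. Since $\partial_i\pi_r=e^{-U_r}\partial_iU_r$, we have almost everywhere
\begin{equation}\label{env}
0\le U_r-\pi_r\le W_r^2,\qquad0\le\partial_iU_r\le uW_r,\qquad0\le\partial_iU_r-\partial_i\pi_r\le uW_r^2 .
\end{equation}
By Lemma \ref{one}, for large $u$ each summand $V_i$ of $W_r(Y-h)$ satisfies
\begin{equation}\label{mom}
\EE V_i\le Kp,\qquad\EE(V_i^2+V_i^4)\le p^{1+c/4}.
\end{equation}
In particular $\EE W_r(Y-h)^2\le|B_r|\,\ell p^{1+c/4}$. Slepian's inequality, the first inequality of (\ref{gap}) (which needs no smoothness), (\ref{env}) and (\ref{blocks}) now give, for $z\ge0$,
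\[
-\log\PP(M_n\le u)\le-\log\EE e^{-\sum_rU_r(Y)}\le\frac{z^\top Rz}{2(1-c)}+\mathcal N(Rz)+o(np).
\]
Only $z$ with $z^\top Rz\le2np$ matter in (\ref{maineq}), and $c$ is arbitrary, so the upper bound follows.

\emph{Step 3: a subset with bounded row sums.} By Brouwer's theorem there is $y\in[0,1]^n$ with $y_i=e^{-b_i}$ and $b=\kappa Ry$. Let $A$ consist of the indices outside the gaps with $b_i\le\beta^{-2}$. Then
\begin{equation}\label{rows}
\kappa\sum_{j\in A}\rho_{ij}\le K_\beta:=\beta^{-2}e^{\beta^{-2}},\qquad i\in A .
\end{equation}
The vector $z^\circ=\beta up\,y$ satisfies $0\le z_i^\circ\le\beta\phi(u)$ and $Rz^\circ=\beta b/u$. Using $y_ib_i\le1$ and $\Pb(u+x)\le pe^{-ux}$ for $x\ge0$, we get
\begin{equation}\label{cheap}
z^{\circ\top}Rz^\circ\le\beta^2np,\qquad\sum_{i\notin A}\Pb\{u+(Rz^\circ)_i\}\le\{\beta+o(1)\}np .
\end{equation}
In Steps 4 and 5 all vectors and blocks are restricted to $A$. Variables in different blocks then have correlation at most $\Delta/u^2$, and (\ref{env}) and (\ref{mom}) remain valid.

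\emph{Step 4: comparison of $X$ and $X^c$.} We follow the argument of \cite{lishao}. Define $X^t$ like $X^c$ for $0\le t\le c$, and let $P_t=\PP(\max_AX^t_i\le u)$. By approximation we may suppose in this step that $R$ is invertible. Plackett's identity gives
\[
-\frac{dP_t}{dt}=\sum\rho_{ij}\,\phi_{ij}(u,u)\,\PP\big(\textstyle\max_AX^t_k\le u\mid X^t_i=X^t_j=u\big),
\]
where the sum is over $i<j$ in different blocks and $\phi_{ij}(u,u)\le2\phi(u)^2$ is the joint density. Let $R_2$ be the correlation matrix of $x=(X_i^t,X_j^t)^\top$. The regression of each $X^t_k$ on $x$ is a non-negative combination of the coordinates of $R_2^{-1}x$. It is therefore non-negative at $x=(u,u)^\top$, and non-positive on the event $R_2^{-1}x\le0$, which has probability at least $1/5$. The residuals are independent of $x$, so the conditional probability above is at most $5P_t$. By (\ref{rows}) and $\phi(u)^2\le2\kappa p$,
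\begin{equation}\label{compare}
-\log\PP(M_n\le u)\ge-\log P_0\ge-\log P_c-10cK_\beta\,np .
\end{equation}

\emph{Step 5: the variational error.} Let $\eta_i$ be independent and uniform on $[0,\eps/u]$, and put $\tilde U(y)=\sum_r\EE U_r(y-\eta)$ and $\tilde\pi(y)=\sum_r\EE\pi_r(y-\eta)$. Then $\tilde U$ is convex and continuously differentiable, and $\tilde U\le\sum_rU_r$. The derivatives of $\tilde U$ and $\tilde\pi$ obey (\ref{env}), as $W_r$ is increasing. Apply Lemma \ref{LSI}(a) to $\tilde U$ with $C=(1-c)R$. Let $J$ be the minimum, $z\ge0$ the optimal vector and $h=Cz\ge0$. Below, all functions are evaluated at $Y-h$. We claim that
\begin{equation}\label{claim}
-\log P_c\ge J-o(np).
\end{equation}
By (\ref{gap}), it suffices to bound $\sum_{i,j}\rho_{ij}\Cov(\partial_i\tilde U,\partial_j\tilde U)$ from above by $o(np)$. Pairs in the same block contribute at most $\sum_r\ell^2u^2\EE W_r^2=o(np)$. In view of (\ref{rows}), it remains to show that
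\begin{equation}\label{far}
\Cov(\partial_i\tilde U,\partial_j\tilde U)\le o\{\phi(u)^2\},\qquad i\in B_r,\ j\in B_{r'},\ r\ne r' .
\end{equation}
By (\ref{pair}), (\ref{mom}) and interpolation between $L^1$ and $L^2$, we have $\EE(W_r^2W_{r'})\le\ell^3(Kp^{2+c/4})^{1-o(1)}=o(p^2)$. So by (\ref{env}) it is enough to prove (\ref{far}) with $\tilde\pi$ in place of $\tilde U$.

Write $u_k=u+h_k$ and $E_i=(u_i,u_i+\eps/u)$. Then $\partial_i\tilde\pi=\EE(T_i\mid Y)$, where
\[
T_i=(u/\eps)\,\mathbf 1\{X^c_i\in E_i,\ X^c_k\le u_k+\eta_k\text{ for all }k\in B_r\setminus\{i\}\}.
\]
As $T_i$ and $T_j$ are independent given $Y$, we must bound $\Cov(T_i,T_j)$. Note first that $\EE T_i\le\phi(u)$. By (\ref{env}) this gives $z_i\le\{1+o(1)\}\phi(u)$, and then $h_k=O(1/u)$ by (\ref{rows}).

The residuals $Z^i_k=X_k^c-\rho_{ik}X^c_i$, $k\in B_r\setminus\{i\}$, are independent of $X_i^c$. If $X_i^c\in E_i$ and $\rho_{ik}<1/2$, the $k$th constraint in $T_i$ can fail only if $Z_k^i>u/3$. Dropping these constraints gives a variable $T_i'\ge T_i$ with $\EE T_i'-\EE T_i\le\phi(u)\ell\,\Pb(u/3)=o\{\phi(u)\}$. Explicitly,
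\[
T'_i=(u/\eps)\,\mathbf 1\{X_i^c\in E_i,\ X_i^c\le\Theta_i\},\qquad\Theta_i=\min_{k:\,\rho_{ik}\ge1/2}\frac{u_k+\eta_k-Z_k^i}{\rho_{ik}},
\]
with $\min\emptyset=\infty$. Thus $\EE T_i'=\EE\psi_i$, where $\psi_i=(u/\eps)\int_{E_i}\mathbf 1\{x\le\Theta_i\}\phi(x)\,dx$. As a function of $Z^i$, $\psi_i$ is bounded by $\phi(u)$ and has Lipschitz constant $2u\phi(u)/\eps$ in the supremum norm.

On $E_i\times E_j$ the density of $(X^c_i,X^c_j)$ is $\{1+o(1)\}\phi(x)\phi(x')$. Every coordinate of $(Z^i,Z^j)$ has covariance $O(\Delta/u^2)$ with $X_i^c$ and with $X_j^c$. By linear regression, the conditional law of $(Z^i,Z^j)$ given any point of $E_i\times E_j$ is obtained by moving each coordinate by at most $O(\Delta/u^2)(u+|X_i^c|+|X_j^c|)$. The Lipschitz bound gives
\[
\EE(T_i'T_j')\le\EE(\psi_i\psi_j)+o\{\phi(u)^2\}.
\]
Finally, the Gaussian covariance identity bounds the covariance of functions of $Z^i$ and $Z^j$ by the product of their Lipschitz constants in the supremum norm and $\max_{k,l}|\Cov(Z_k^i,Z_l^j)|$. This maximum is $O(\Delta/u^2)$. We apply the bound conditionally on $\eta$, whose blocks are independent, and obtain $\Cov(\psi_i,\psi_j)=O\{\Delta\phi(u)^2\}$. This proves (\ref{far}), and hence (\ref{claim}).

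\emph{Step 6: conclusion.} Extend $z$ by zero outside $A$ and put $z'=(1-c)z$, so that $h=Rz'$ on $A$. Since $U_r\ge\pi_r$ and $\PP(X_i\in E_i)\le2\eps p$,
\[
J\ge\tfrac12z'^\top Rz'+\sum_r\PP\Big\{\max_{i\in B_r\cap A}(X_i-h_i)>u\Big\}-2\eps np .
\]
Also $J\le\EE\tilde U(Y)\le\{1+o(1)\}np$. The vector $z''=z'+z^\circ$ lies in $[0,2\phi(u)]^n$. By (\ref{blocks}), (\ref{cheap}) and the Cauchy--Schwarz inequality,
\[
\tfrac12z''^\top Rz''+\mathcal N(Rz'')\le J+\{4\beta+2\eps+o(1)\}np .
\]
Combine this with (\ref{compare}) and (\ref{claim}), and let $u\to\infty$, then $c,\eps\to0$, and then $\beta\to0$. This gives the lower bound in (\ref{maineq}), for the restricted infimum as well. \qed

\subsection{Proof of Corollary \ref{local}.}

Write $\theta_i=\theta_{i,n}$. We first show that, uniformly over $h=Rz$ with $z\in[0,2\phi(u)]^n$, the $i$th term of $\mathcal N(h)$ equals $p\{\theta_ie^{-uh_i}+o(1)\}$. The term is at most $pe^{-uh_i}$, so we may assume that $uh_i$ is bounded. Then $\Pb(u+h_i)\sim pe^{-uh_i}$, and we must show that
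\begin{equation}\label{cond}
\PP(X_k\le u+h_k,\ i<k\le i+q\mid X_i>u+h_i)=\theta_i+o(1).
\end{equation}
If the correlations are bounded away from one, both sides tend to one by (\ref{pair}).

Under (\ref{BV}) we have $h_k-h_i=o(1/u)$ for these $k$. Given $X_i>u+h_i$, write $X_i=u+h_i+E/u$. Then $E$ converges in total variation to a standard exponential variable, and is independent of the residuals $Z_k=X_k-\rho_{ik}X_i$. Fix $\zeta\in(0,1/2)$. The constraints with $\rho_{ik}<1-\zeta$ all hold, except with probability at most $q\Pb(\zeta u/2)+o(1)=o(1)$. The others read
\[
E\le u\{(1-\rho_{ik})u-Z_k+h_k-\rho_{ik}h_i\}/\rho_{ik},
\]
and setting $h=0$ changes the right side by $O(\zeta)+o(1)$, uniformly in $k$. As the exponential density is bounded and $\zeta$ is arbitrary, (\ref{cond}) follows.

Substituting $z=up\,y$ in Theorem \ref{main}, we find that $n\Gamma_n(u)$ is within $o(n)$ of the minimum of the convex function
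\[
\tfrac12\kappa\,y^\top Ry+\sum_i\theta_i\exp\{-\kappa(Ry)_i\}
\]
over a cube containing $[0,1]^n$. By Brouwer's theorem there is $y\in[0,1]^n$ with $y_i=\theta_ie^{-b_i}$ and $b=\kappa Ry$, which is (\ref{fixed}). The gradient vanishes there, and the value is $\sum_iy_i(1+b_i/2)$. This proves (\ref{localeq}). For two solutions, $\sum_i(y_i-y_i')(b_i-b_i')=\kappa(y-y')^\top R(y-y')\ge0$, while every term with $y_i\ne y'_i$ is negative. So the solution is unique.

By (\ref{localeq}), $\gamma_n-\Gamma_n(u)=n^{-1}\sum_i\theta_i\chi(b_i)+o(1)$, where $\chi(b)=1-e^{-b}(1+b/2)$ is strictly increasing and $0\le\chi(b)\le\min(1,b)$. If this tends to zero, take $A=\{i:b_i\le\zeta\}$ with $\zeta\to0$ slowly. Then $\sum_{i\notin A}\theta_i=o(n)$ and $\kappa\sum_{i,j\in A}\rho_{ij}\theta_i\theta_j\le e^\zeta\sum_{i\in A}\theta_ib_i=o(n)$. Conversely, if (\ref{iff}) holds, the Cauchy--Schwarz inequality gives
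\[
\sum_{i\in A}\theta_ib_i\le\Big\{\kappa\Var\Big(\sum_{i\in A}\theta_iX_i\Big)\Big\}^{1/2}\Big(\sum_iy_ib_i\Big)^{1/2}=o(n),
\]
and so $\sum_i\theta_i\chi(b_i)=o(n)$. \qed

\subsection{Proofs of Theorems \ref{signed} and \ref{ratio}.}

Let $c$ be as in $B_2$ and put $C=R-c\,\Id\ge c\,\Id$. Write $X=Y+\sqrt c\,\xi$ with independent $Y\sim P_C$ and $\xi\sim N(0,\Id)$. Then
\[
\Lambda=-\log\EE\exp\Big\{-\sum_iV(Y_i-u_i)\Big\}.
\]
We treat the two theorems together. In the \emph{general case}, for Theorem \ref{signed}, let $N(m,\Sigma)$ be the minimizer in Lemma \ref{LSI}(b). In the \emph{shift case}, for Theorem \ref{ratio}, let it be the minimizer in Lemma \ref{LSI}(a), and read $\II_0$ for $\II$. In both cases $J$ denotes the minimum, $m=-Cz$ and $(c/2)\Id\le\Sigma\le C$.

Put $a_i=u_i-m_i$ and $s_i^2=\Sigma_{ii}$, and let $v_i,w_i,g_i,z_i,d_i$ be as in Lemma \ref{one}. Thus $J=\KL\{N(m,\Sigma)\,|\,P_C\}+\sum_ig_i$. Let $L_A$ be the number of indices with $|v_i|\le A$. Steps 1 to 3 show that for each $\eps>0$ there is a number $A$, depending only on $\eps$, $c$ and $N$, such that
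\begin{equation}\label{sandwich}
\Lambda\text{ and }\II\text{ both lie in }\big[(1-\eps)J-AL_A,\ J\big].
\end{equation}

\emph{Step 1: bounds on $\Lambda$.} Let $G$ be the positive semidefinite matrix with entries $\EE(f_if_j)$, computed under the minimizer. By (\ref{gap}), $0\le J-\Lambda\le\tr(CG)/2$. Fix $\zeta\in(0,1)$ and put $x_{ij}=c/(8w_iw_j)$. Call a pair $(i,j)$ \emph{far} if $|\rho_{ij}|\le\zeta x_{ij}/2$, and \emph{near} otherwise. Diagonal pairs are near.

In the general case, $G_{ij}$ depends on $\Sigma_{ij}$, which need not be small for far pairs. We overcome this by using $\tr\{(C-\Sigma)G\}\ge0$, which gives
\begin{equation}\label{self}
\tr(CG)\le\sum_{i,j}\{(1+\zeta)C_{ij}-\zeta\Sigma_{ij}\}G_{ij}.
\end{equation}
By Lemma \ref{two}, $G_{ij}\ge0$, so the term of a far pair is at most $\zeta(x_{ij}-\Sigma_{ij})G_{ij}$. This is non-positive if $\Sigma_{ij}\ge x_{ij}$. If $|\Sigma_{ij}|\le x_{ij}$ or $\Sigma_{ij}\le-x_{ij}$, the corresponding bound in Lemma \ref{two} shows that it is at most $K\zeta d_id_j\Sigma_{ij}^2$. Since $D\Sigma=\Id-C^{-1}\Sigma$, inequality (\ref{KLlower}) with $C$ in place of $R$ gives
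\[
\sum_{i,j}d_id_j\Sigma_{ij}^2=\tr\{(D\Sigma)^2\}\le4J .
\]
Thus far pairs contribute at most $K\zeta J$ to (\ref{self}).

In the shift case, $G_{ij}$ equals $d_id_jC_{ij}$ plus the quantity in Lemma \ref{two}. For a far pair, that lemma and Lemma \ref{one}(c) give
\[
C_{ij}G_{ij}\le Kd_id_jC_{ij}^2\le K\zeta z_iz_jC_{ij}.
\]
All entries of $C$ are non-negative, so far pairs contribute at most $K\zeta z^\top Cz\le2K\zeta J$ to $\tr(CG)$. In either case, fix $\zeta$ so that the contribution of far pairs is at most $\eps J$.

In both cases the term of a near pair is at most $3(G_{ii}G_{jj})^{1/2}$, and $G_{ii}\le\Var V'(Y_i-u_i)$. Write $y_i=(v_i)_+$ and suppose, by symmetry, that $y_i\ge y_j$. By Lemma \ref{one}(a), the term is at most $K\exp(-y_j^2/2-cy_i^2/8)$. For fixed $j$, the number of such $i$ with $k\le y_i<k+1$ is at most $N[\zeta c/\{16(k+2)^2\}]=e^{o(k^2)}$. Summing over $k\ge\lfloor y_j\rfloor$, we see that near pairs contribute at most
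\[
K'\sum_j\exp\{-(1/2+c/16)y_j^2\},
\]
where $K'$ depends on $\zeta$, $c$ and $N$. As $g_j\ge-\log\Phi(v_j)$, the $j$th contribution is at most $\eps g_j$ when $|v_j|$ is large, and it is always at most $K'$. This proves (\ref{sandwich}) for $\Lambda$.

\emph{Step 2: $\II\le J$.} Take $Y\sim N(m,\Sigma)$ and, independently, $\xi_i\sim N\{-(a_i)_-/\sqrt c,1\}$. The law $Q$ of $Y+\sqrt c\,\xi$ is admissible, and it is a translate of $P$ in the shift case. Relative entropy decreases under mappings, so
\[
\KL(Q\,|\,P)\le\KL\{N(m,\Sigma)\,|\,P_C\}+\sum_i(a_i)_-^2/(2c).
\]
The probability $Q(X_i>u_i)$ is $\Pb(v_i)$ if $a_i\ge0$, and $1/2$ otherwise. By Lemma \ref{one}(b), $(a_i)_-^2/(2c)+Q(X_i>u_i)\le g_i$ in both situations.

\emph{Step 3: the lower bound on $\II$.} Let $Q$ be admissible, with finite relative entropy and covariance at most $R$. Reweight the law of $(Y,\xi)$ by $(dQ/dP)(Y+\sqrt c\,\xi)$. The weight is the exponential of a concave quadratic, so the new law is Gaussian and its covariance is no larger than before. Let $Q'$ be its $Y$-marginal, with parameters $a'_i$, $s'_i\le\sqrt{1-c}$ and $v_i'$. If $Q$ is a translate of $P$, then $Q'$ is a translate of $P_C$. Let $k_i$ be the relative entropy of the new law of $(Y,\xi_i)$ with respect to $Q'\otimes N(0,1)$. The chain rule, and superadditivity with respect to a product measure, give
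\begin{equation}\label{chain}
\KL(Q\,|\,P)+\sum_iQ(X_i>u_i)\ge\KL(Q'\,|\,P_C)+\sum_ie_i,\qquad e_i=k_i+Q(X_i>u_i).
\end{equation}

We claim that there are $A_0$ and $e_0>0$, depending only on $\eps$ and $c$, such that
\begin{equation}\label{site}
g(a_i',s_i')\le(1+\eps)e_i\quad\text{if }|v_i'|\ge A_0,\qquad e_i\ge e_0\quad\text{if }|v_i'|<A_0 .
\end{equation}
Standardize $X_i$ by its mean and variance under $Q'\otimes N(0,1)$, and let $N(\alpha,\sigma^2)$ be the law of the standardized variable under $Q$. Then
\[
k_i\ge\tfrac12\{\alpha^2+(\sigma-1)^2\},\qquad Q(X_i>u_i)=\Pb\{(v'_i-\alpha)/\sigma\}.
\]
As $v_i'\to\infty$, either $k_i\ge\Pb(v_i')$ or $(v'_i-\alpha)/\sigma=v_i'+o(1/v_i')$. In both situations $e_i\ge\{1-o(1)\}\Pb(v_i')$. If $a_i'<0$, admissibility forces the mean of $\xi_i$ to be at most $a_i'/\sqrt c$, so $k_i\ge a_i'^2/(2c)$. With Lemma \ref{one}(b), these facts give the first part of (\ref{site}). If $|v_i'|<A_0$, then either $k_i\ge1/8$ or $Q(X_i>u_i)\ge\Pb(2A_0+1)$, which gives the second.

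The function $g$ is convex, so it dominates its tangent
\[
\bar g_i(a,s)=g_i-z_i(a-a_i)+s_id_i(s-s_i).
\]
Parameterize $Q'$ by its mean and the symmetric square root $S$ of its covariance. Then $\KL(Q'\,|\,P_C)$ is convex, and so is $s'_i$, which is the norm of the $i$th column of $S$. Hence $\KL(Q'\,|\,P_C)+\sum_i\bar g_i(a_i',s_i')$ is convex. It has the same value and gradient as $J(Q')$ at the minimizer, and therefore
\begin{equation}\label{tangent}
J\le\KL(Q'\,|\,P_C)+\sum_i\bar g_i(a'_i,s'_i).
\end{equation}
In the shift case the same holds with $S$ fixed.

If $|v_i'|\ge A_0$, then $\bar g_i(a_i',s_i')\le(1+\eps)e_i$ by (\ref{site}). Now let $|v_i'|<A_0$. For $A$ large, Lemma \ref{one} gives
\[
\bar g_i(a_i',s_i')\le
\begin{cases}
g_i+z_i(A_0+v_i)+s_id_i\le e_0,&v_i>A,\\
a_i^2/(2c)+K(1+|a_i|)-|a_i|(|a_i|-A_0)/c\le0,&v_i<-A,\\
g(a_i',s_i')\le A,&|v_i|\le A .
\end{cases}
\]
By (\ref{chain}), (\ref{site}) and (\ref{tangent}), $J\le(1+\eps)\II+AL_A$. This completes the proof of (\ref{sandwich}).

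\emph{Step 4: counting the indices with $|v_i|\le A$.} In the shift case $m=-Cz\le0$, so $v_i\ge u_*$. Thus $L_A=0$ once $u_*>A$, and Theorem \ref{ratio} follows.

In the general case we use $\sum_iz_im_i=-z^\top Cz\le0$. If $|v_i|\le A$ and $u_*\ge2A$, then $m_i\ge u_*/2$ and $z_i\ge V'(-A)$. Hence
\[
\tfrac12V'(-A)\,u_*L_A\le\sum_{i:\,m_i<0}z_i|m_i| .
\]
For $m_i<0$ we have $u_i+|m_i|\le v_i\le(u_i+|m_i|)/\sqrt c$. Put $t_i=|m_i|(u_i+|m_i|)$. For large $u_*$, Lemma \ref{one} gives $z_i|m_i|\le Kt_ig_i$ and $g_i\le2\Pb(u_i)e^{-t_i/2}$. Splitting the sum according to whether $t_i\le4\delta u_*$, we obtain for any $\delta>0$
\[
V'(-A)L_A\le K\big(\delta J+e^{-\delta u_*}\tau/u_*\big).
\]
So $AL_A\le\eps J+e^{-\delta u_*}\tau$ when $\delta$ is small and $u_*$ is large. By (\ref{sandwich}), both $|\Lambda-\II|$ and $J-\II$ are then at most $2\eps J+e^{-\delta u_*}\tau$. Theorem \ref{signed} follows on adjusting $\eps$ and $\delta$. \qed

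\subsection{Proof of Corollary \ref{suff}.}

By Theorem \ref{signed} it suffices to show that $\II\ge\{1-o(1)\}np$. Let $Q=N(m,\Sigma)$ be admissible with $\Sigma\le R$ and $\KL(Q\,|\,P)\le np$, and put $\sigma_i^2=\Sigma_{ii}$ and $t=p^{-1/2}$. By (\ref{KLlower}) and the Cauchy--Schwarz inequality, $|\sum_im_i|\le(2np\Var S_n)^{1/2}=o(n/u)$. Splitting $R$ as $(R-t\,\Id)_++\min(R,t)$, and using $0\le B\le\Id$ and $\tr B^2\le4np$, we also have
\[
\sum_i(1-\sigma_i)\le\tr(BR)\le\sum_k(\lambda_k-t)_++(4np)^{1/2}(nt)^{1/2}=o(n/u^2).
\]
By convexity of $\Pb$ on $[0,\infty)$,
\[
Q(X_i>u)\ge\sigma_i\,\Pb\Big(\frac{u-m_i}{\sigma_i}\Big)\ge\sigma_ip+\phi(u)\{m_i-u(1-\sigma_i)\}.
\]
Since $\phi(u)\sim up$, the right side sums to $\{1-o(1)\}np$. \qed

\subsection{Proof of Theorem \ref{stat}.}

Suppose that both conditions hold. Then $\Var S_n\le\int\min(n^2,\pi^2/\omega^2)\,\mu(d\omega)=O(n)$. Splitting the spectral measure at height $t$ writes $R$ as the sum of a matrix bounded by $t\,\Id$ and a positive semidefinite matrix of trace $nT(t)$. Hence $\sum_k(\lambda_k-t)_+\le nT(t)$. As $\log p^{-1/2}\sim u^2/4$, Corollary \ref{suff} applies for every choice of $n=n(u)$.

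Suppose next that $\mu_x=\mu([-x,x])$ satisfies $\mu_x/x\to\infty$ along a sequence $x\downarrow0$. Fix $u$ and $H>0$, and put $n=\lfloor1/x\rfloor$ and
\[
h_j=\frac H{\mu_x}\int_{[-x,x]}\cos(j\omega)\,\mu(d\omega)\ge\frac H2,\qquad1\le j\le n .
\]
By the spectral representation, $h_j$ is the covariance of $X_j$ with a variable of variance $H^2/\mu_x$ that does not depend on $j$. So $h^\top R^{-1}h\le H^2/\mu_x=o(n)$. Since $H$ is arbitrary, $\inf_n\II/(np)=0$, and Theorem \ref{signed} gives $\inf_n\Gamma_n(u)\to0$.

Finally, given a large $t$, choose $u$ with $p=t^{-1/2}$, so that $u^2\sim\log t$. Let $Q=N(0,\Sigma)$ with $\Sigma=(R^{-1}+t^{-1}\Id)^{-1}$. Then
\[
\KL(Q\,|\,P)\le\tfrac12\sum_k\log(1+\lambda_k/t)\le np^2/2 .
\]
The entry $\Sigma_{ii}$ is the conditional variance of $X_i$ given $X_1,\ldots,X_n$ observed in independent Gaussian noise of variance $t$. As $\min(i,n-i)\to\infty$, it converges to the Wiener smoothing error
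\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{tf(\omega)}{t+f(\omega)}\,d\omega\le1-T(t).
\]
Since $\Pb(y)\le p\,e^{-(y^2-u^2)/2}$ for $y\ge u$, Theorem \ref{signed} gives
\[
\limsup_{n\to\infty}\Gamma_n(u)\le\exp\{-u^2T(t)/2\}+o(1),\qquad u\to\infty .
\]
This shows that $T(t)\log t\to0$ is necessary. It also proves the last assertion, because $T(t)$ is at least the mass of the singular part of $\mu$. \qed

\end{document}
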